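# The Stolin–Kulish theorem from one exchange relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stolin and Kulish showed that twisting the Yangian $Y(\mathfrak g)$ by a Drinfeld twist of $U(\mathfrak g)$ gives a pseudotriangular Hopf algebra quantizing the rational r-matrix $c_2/u+r_0$. We give a short proof of the whole theorem. The cocycle equation is used once, to make a convolution product associative. In that product, the definition of the twisted R-matrix becomes $R\,t_1t_2=t_2t_1\tilde R$. The cabling identity and the Yang–Baxter equation then follow by reordering the word $t_1t_2t_3$.

## 1. The theorem

Let $\mathfrak g$ be a complex simple Lie algebra with Casimir tensor $c_2$. Let $Y$ be its Yangian, with coproduct $\Delta$, counit $\varepsilon$ and shift automorphisms $T_a$. The algebra $U=U(\mathfrak g)$ is a Hopf subalgebra of $Y$, fixed pointwise by every $T_a$.

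Subscripts denote tensor legs, and a prime denotes the opposite of a coproduct. The $n$-th tensor power of $Y[[h]]$ means $Y^{\otimes n}[[h]]$. Maps are extended to formal series coefficientwise.

The theorem concerns two given objects.

**The R-matrix.** By Drinfeld [D2, Theorem 3] (see [GTW] for a proof), there is a series
$$R(u)=1+c_2u^{-1}+\cdots\in Y^{\otimes2}[[u^{-1}]]$$
with the following properties, numbered to match the theorem below.

- **(R2)** $(\Delta\otimes1)R(u)=R_{13}(u)R_{23}(u)$.
- **(R3)** $(T_a\otimes T_b)R(u)=R(u+a-b)$.
- **(R4)** $R_{12}(u)R_{21}(-u)=1$.
- **(R5)** $(T_u\otimes1)\Delta'(y)=R(u)\,\big((T_u\otimes1)\Delta(y)\big)\,R(u)^{-1}$ for $y\in Y$.
- **(R6)** $R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u)$.

**The twist.** Let $F\in U^{\otimes2}[[h]]$ be invertible and satisfy the cocycle equation
$$(\Delta\otimes1)(F)\,F_{12}=(1\otimes\Delta)(F)\,F_{23}.\tag{C}$$
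The constant term of $F$ is a unit of $U(\mathfrak g\oplus\mathfrak g)$, hence a scalar. Rescaling $F$ affects neither (C) nor the definitions below, so we assume $F\equiv1\pmod h$.

By [D1], every skew-symmetric solution $r_0\in\mathfrak g\otimes\mathfrak g$ of the classical Yang–Baxter equation admits such a twist with $F=1+\frac h2r_0+O(h^2)$.

Put
$$\tilde\Delta(y)=F^{-1}\Delta(y)F,\qquad \tilde R(u)=F_{21}^{-1}R(u)F.$$

**Theorem** (Stolin–Kulish [SK, Theorem 5]).

1. $Y[[h]]$, with its usual product and the coproduct $\tilde\Delta$, is a Hopf algebra.
2. $(\tilde\Delta\otimes1)\tilde R(u)=\tilde R_{13}(u)\tilde R_{23}(u)$.
3. $(T_a\otimes T_b)\tilde R(u)=\tilde R(u+a-b)$.
4. $\tilde R_{12}(u)\tilde R_{21}(-u)=1$.
5. $(T_u\otimes1)\tilde\Delta'(y)=\tilde R(u)\,\big((T_u\otimes1)\tilde\Delta(y)\big)\,\tilde R(u)^{-1}$ for $y\in Y[[h]]$.
6. $\tilde R_{12}(u)\tilde R_{13}(u+v)\tilde R_{23}(v)=\tilde R_{23}(v)\tilde R_{13}(u+v)\tilde R_{12}(u)$.
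7. If $F=1+\frac h2r_0+O(h^2)$ with $r_0$ skew-symmetric, then $\tilde R(u/h)=1+h(c_2/u+r_0)+O(h^2)$.

In the notation of [SK], part 6 has $u=u_1-u_2$ and $v=u_2-u_3$. We read three-leg identities in the algebra
$$A=Y^{\otimes3}((u^{-1}))((v^{-1}))[[h]],$$
expanding $(u+v)^{-1}$ in powers of $v^{-1}$. The proof is the same for the opposite expansion.

## 2. Previous proofs, and what is new

Parts 3, 4, 5 and 7 are immediate in every approach. The work lies in parts 1, 2 and 6.

**Direct computation.** In [SK], part 2 is proved by moving R-matrices past coproducts of $F$. This uses (C) three times, in the leg orders $123$, $132$ and $312$. Part 6 is then deduced from parts 2, 3 and 5. Part 1 uses (C) once more, and the counit and antipode are not discussed. The computation adapts Drinfeld's theory of twisting [D3]; see [Ma, §2.3] for a textbook account and [KST] for the case of $\mathfrak{sl}_2$.

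**The threefold twist.** The simplest earlier argument I know works with the common value $\Phi$ of the two sides of (C). Using the appropriate expression for $\Phi$ each time, one checks that $\Phi$ conjugates the iterated coproducts and that
$$
\begin{gathered}
R_{12}\Phi=\Phi_{213}\tilde R_{12},\qquad R_{23}\Phi=\Phi_{132}\tilde R_{23},\\
(\Delta\otimes1)(R)\,\Phi=\Phi_{312}\,(\tilde\Delta\otimes1)(\tilde R).
\end{gathered}\tag{$*$}
$$
One then composes permuted copies of these identities. Versions of this method appear in Kulish–Mudrov [KM, §§2–3] and Maillet–Sanchez de Santos [MS, §2]. Its categorical form is the transport of a braiding along the tensor equivalence defined by $F$ (see [Ka, Chapter XV]).

**What is new.** The contribution of this note is a proof of the full theorem with the following features.

- Equation (C) is used exactly once, and its legs are never permuted.
- The three verifications $(*)$ are replaced by one identity in two legs, proved in one line.
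- After that identity, neither $F$ nor any coproduct of $F$ appears in the proofs of parts 2 and 6.

The only tool is convolution of linear maps. No twisting theorem, category or quasi-Hopf algebra is used. The results quoted in §1 only supply the objects $R$ and $F$ that occur in the statement.

The ingredients are classical. The convolution below is Drinfeld's invariant star product [D1], taken with values in an algebra. Reordering three letters is the familiar argument for RTT relations [FRT]. RTT relations with two different R-matrices define the rectangular quantum matrices of Majid and Markl [MM]. Lifting an antipode from $h=0$ is standard in deformation theory [GS]. I have not seen these ideas combined to prove the twisting identities.

## 3. Proof

### A product

Define
$$\delta(y)=\Delta(y)F,\qquad\text{so that}\qquad \delta(ayb)=\Delta(a)\,\delta(y)\,\tilde\Delta(b)\tag{A}$$
for $a,y,b\in Y[[h]]$. The map $\delta$ is coassociative, because the right sides of
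$$
\begin{aligned}
(\delta\otimes1)\delta(y)&=(\Delta\otimes1)\Delta(y)\cdot(\Delta\otimes1)(F)\,F_{12},\\
(1\otimes\delta)\delta(y)&=(1\otimes\Delta)\Delta(y)\cdot(1\otimes\Delta)(F)\,F_{23}
\end{aligned}
$$
agree by (C).

Since $\delta(U)\subset U^{\otimes2}[[h]]$, we obtain an associative product on linear maps $f,g\colon U\to A$:
$$fg=m\circ(f\otimes g)\circ\delta,$$
where $m$ is the multiplication of $A$. Juxtaposition of such maps always denotes this product. An element $a\in A$ multiplies maps pointwise, on either side. Mixed products need no brackets, since
$$a(fg)=(af)g,\qquad (fa)g=f(ag),\qquad (fg)a=f(ga).$$

Let $t_i\colon U\to A$ be the inclusion into the $i$-th leg. Then $(t_it_j)(x)=\delta(x)_{ij}$ for $i\ne j$. We use two evident rules:

- $t_k$ commutes with every element of $A$ supported on the other two legs.
- If $t_it_jt_k\,a=t_it_jt_k\,b$ with $a,b\in A$, then $a=b$. Indeed, $(t_it_jt_k)(1)\equiv1\pmod h$ is invertible.

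### The exchange relation

Let $x\in U$. Since $T_u$ fixes $U$, (R5) says that $R\Delta(x)=\Delta'(x)R$. Multiplying on the right by $F$ and using $RF=F_{21}\tilde R$ gives
$$R\,\delta(x)=\delta'(x)\,\tilde R.\tag{B}$$
This holds coefficientwise in $u^{-1}$, so we may use any of the arguments $u$, $v$, $u+v$. Placed in legs $i$ and $j$, it reads
$$\boxed{\,R_{ij}\,t_it_j=t_jt_i\,\tilde R_{ij}\,}$$
Thus $R_{ij}$ passes through a word in which $t_i$ immediately precedes $t_j$, swaps these two letters, and comes out as $\tilde R_{ij}$.

### Part 6

Give the pairs $12$, $13$, $23$ the arguments $u$, $u+v$, $v$. The swaps $123\to132\to312\to321$ and $123\to213\to231\to321$ yield
$$
\begin{aligned}
R_{12}R_{13}R_{23}\;t_1t_2t_3&=t_3t_2t_1\;\tilde R_{12}\tilde R_{13}\tilde R_{23},\\
R_{23}R_{13}R_{12}\;t_1t_2t_3&=t_3t_2t_1\;\tilde R_{23}\tilde R_{13}\tilde R_{12}.
\end{aligned}
$$
The left sides agree by (R6). Cancel $t_3t_2t_1$.

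### Part 2

Now let every argument be $u$. By the definition of the product, $(\delta\otimes1)\delta=(t_1t_2)t_3$ and $(\delta\otimes1)\delta'=t_3(t_1t_2)$ on $U$. So applying $\delta\otimes1$ to (B), and using (A), gives
$$(\Delta\otimes1)(R)\;t_1t_2t_3=t_3t_1t_2\;(\tilde\Delta\otimes1)(\tilde R).$$
The swaps $123\to132\to312$ give
$$R_{13}R_{23}\;t_1t_2t_3=t_3t_1t_2\;\tilde R_{13}\tilde R_{23}.$$
The left sides agree by (R2). Cancel $t_3t_1t_2$.

### Part 1

The map $\tilde\Delta$ is an algebra homomorphism, being a conjugate of $\Delta$.

*Coassociativity.* Put $\Phi=(\delta\otimes1)\delta(1)=(1\otimes\delta)\delta(1)$, which is invertible. Applying (A) twice to $1\cdot y$ gives
$$\Phi\cdot(\tilde\Delta\otimes1)\tilde\Delta(y)=(\delta\otimes1)\delta(y)=(1\otimes\delta)\delta(y)=\Phi\cdot(1\otimes\tilde\Delta)\tilde\Delta(y).$$

*Counit.* The map $p=(\varepsilon\otimes1)\tilde\Delta$ is the identity modulo $h$, so it is bijective. Characters are invariant under conjugation, so $(\varepsilon\otimes\varepsilon)\tilde\Delta=\varepsilon$. Applying $\varepsilon\otimes\varepsilon\otimes1$ to coassociativity therefore gives $p=p\circ p$. Hence $p=\mathrm{id}$. By symmetry, $(1\otimes\varepsilon)\tilde\Delta=\mathrm{id}$.

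*Antipode.* Convolution with respect to $\tilde\Delta$ makes $\operatorname{End}_{\mathbb C}(Y)[[h]]$ an $h$-adically complete unital algebra. Modulo $h$ it is the convolution algebra of the Hopf algebra $Y$, in which $\mathrm{id}$ is invertible. An element invertible modulo $h$ is invertible, by the geometric series. So $\mathrm{id}$ has a convolution inverse, which is by definition an antipode.

### Parts 3, 4, 5 and 7

The shifts fix $F$ and $F_{21}$, so (R3) gives part 3. By (R4),
$$\tilde R_{12}(u)\tilde R_{21}(-u)=F_{21}^{-1}R_{12}(u)R_{21}(-u)F_{21}=1,$$
which is part 4. Again because the shifts fix $F$, part 5 is (R5) multiplied by $F_{21}^{-1}$ on the left and by $F_{21}$ on the right.

Finally, skew-symmetry of $r_0$ gives $F_{21}^{-1}=1+\frac h2r_0+O(h^2)$. Hence, modulo $h^2$,
$$\tilde R(u/h)\equiv\Big(1+\frac h2r_0\Big)\Big(1+\frac{hc_2}{u}\Big)\Big(1+\frac h2r_0\Big)\equiv1+h\Big(\frac{c_2}{u}+r_0\Big).$$
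This is part 7, and the proof is complete. $\blacksquare$

## 4. Remarks

**Why the usual computation disappears.** The threefold twist is a single value of a word: $\Phi_{ijk}=(t_it_jt_k)(1)$. Earlier proofs keep only this value, and must factor it anew through (C) whenever a different pair of legs is exchanged. The word itself is already factored, so any adjacent pair can be exchanged. The identities $(*)$ are the values at $1$ of the word identities above. Their analogues for $n$ legs, obtained by induction in [KM, §3], follow in the same way from $t_1\cdots t_n$.

It matters that $\delta$ is twisted on one side only. Convolution with respect to $\tilde\Delta$ gives the usual relation $\tilde R\,t_1t_2=t_2t_1\tilde R$ (see [MS, §1]). That relation does not contain $R$, so it cannot carry identities from $R$ to $\tilde R$.

**No additional input is used.** The proof in [SK] does not invoke (R6), but (R6) follows from the properties it does invoke. By (R2) and (R3),
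$$(T_u\otimes1\otimes1)(\Delta\otimes1)R(v)=R_{13}(u+v)R_{23}(v).$$
By (R5), conjugation by $R_{12}(u)$ replaces $\Delta$ by $\Delta'$ on the left. It therefore turns the right side into $R_{23}(v)R_{13}(u+v)$.
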